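\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pd}{\operatorname{pd}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\ucd}{\underline{\operatorname{cd}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\FF}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\egamma}{\underline{\operatorname{E}}\Gamma}

\begin{document}

\title{Bredon dimensions, Euler classes and duality\\ by elementary fixed point arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

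\noindent{\bf keywords: }Bredon cohomology, proper actions, Euler classes, Poincar\'e duality groups, Smith theory.

\begin{abstract}
We give short proofs of three theorems of Mart\'{\i}nez-P\'erez on groups whose finite subgroups are nilpotent or are $p$-groups. The bound for the Bredon cohomological dimension, when that dimension is finite, comes from one exact sequence. The formula for the equivariant Euler class is a count of cells. The theorem on Poincar\'e duality in characteristic $p$, together with the finiteness theorem of Hamilton on which it depended, comes from Smith's inequality for cochains with finite support on each orbit.
\end{abstract}

\section{Introduction}

\noindent The Bredon cohomology of a group $\Gamma$ records how the fixed point sets of its finite subgroups fit together inside the classifying space for proper actions $\egamma$. One way to study it is to replace these sets by posets of finite subgroups. Mart\'{\i}nez-P\'erez developed this method in \cite{MP2}, and in \cite{MP} she obtained three theorems on groups with restricted torsion. Here we reprove all three, with the accompanying examples, by working directly with the cells of the fixed point sets.

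The first concerns dimensions. We write $\FF$ for the family of finite subgroups, $WH=N_\Gamma(H)/H$ for the Weyl group, $B(R\Gamma)$ for the module of functions $\Gamma\to R$ with finite image, and $r(\Gamma)$ for the largest rank of an elementary abelian subgroup (see Section \ref{first}). Theorem \ref{bound}, Corollary \ref{cyclic} and Example \ref{sharp} give

\bigskip
\noindent{\bf Theorem A:} {\sl Suppose that the finite subgroups of $\Gamma$ are nilpotent of bounded order and that $\ucd_R\Gamma<\infty$. Then
$$\ucd_R\Gamma\leq\max_{H\in\FF}\big[\pd_{RWH}B(RWH)+r(WH)\big].$$
If moreover the finite subgroups are cyclic $p$-groups, then
$$\pd_{R\Gamma}B(R\Gamma)\leq\ucd_R\Gamma\leq\pd_{R\Gamma}B(R\Gamma)+1.$$
For $R=\Z$ and every prime $p$, both values occur.}
\bigskip

The hypothesis $\ucd_R\Gamma<\infty$ is not printed in Theorem A of \cite{MP}, but the proof there needs it: Lemma 2.4 of that paper applies only to complexes already known to have finite projective dimension. It is explicit in the related Theorem B of \cite{MP2}. Without it, the statement would imply that every torsion free group with $\pd_{\Z\Gamma}B(\Z\Gamma)<\infty$ has finite cohomological dimension. This holds in Kropholler's class ${\bf H}\mathfrak F$ \cite{KM} but, as far as we know, is open in general (compare \cite{Tal}). We do not prove that stronger assertion.

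The proof in \cite{MP} combines the Bredon resolutions constructed in \cite{MP2} with two equivariant homotopy equivalences of posets. We use instead an inclusion--exclusion sequence whose exactness is checked one cell at a time. Its ingredients are familiar. The sequence is modelled on Brown's treatment of singular sets (\cite{Brown}, Chapters IX and X), the contraction behind it is Quillen's \cite{Quillen}, and tensoring with $B(R\Gamma)$ is a device of \cite{KM} and \cite{MP2}. Bredon modules supported on one conjugacy class are used much as in \cite{DM}. The example is a variant of those of Leary and Petrosyan \cite{LP}, presented so that it can be checked by hand.

In Section \ref{euler} we turn to the equivariant Euler class $\chi^\Gamma(\egamma)$, which is defined when $\egamma$ has a cocompact model. Let $\mathcal A(K)/K$ be a set of representatives for the conjugacy classes of elementary abelian subgroups of $K$, the trivial one included.

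\bigskip
\noindent{\bf Theorem B:} {\sl Let $\Gamma=K\ltimes G$ have a cocompact $\egamma$, where $G$ is torsion free and $K$ is a finite $p$-group. Suppose that any two finite subgroups with the same image in $K$ are conjugate in $\Gamma$. Then $[\Gamma/1]$ occurs in $\chi^\Gamma(\egamma)$ with coefficient
$$\sum_{H\in\mathcal A(K)/K}\frac{(-1)^{k_H}p^{k_H(k_H-1)/2}}{|N_K(H)|}\,\chi(C_G(H)),\qquad\text{where }|H|=p^{k_H}.$$}
\bigskip

We prove this by counting the free cells of a finite $K$-complex with Hall's M\"obius function \cite{Hall}. For M\"obius inversion over proper orbit categories in general, see \cite{FLS}, Section 8.

The last two sections deal with a field $F$ of characteristic $p$. Theorem \ref{PD} and Example \ref{notduality} give

\bigskip
\noindent{\bf Theorem C:} {\sl Consider groups $\Gamma=K\ltimes G$, where $G$ is torsion free and $K$ is a finite $p$-group.
\begin{itemize}
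\item[i)] $\Gamma$ is a Bredon Poincar\'e duality group over $F$ exactly when $G$ is a Poincar\'e duality group over $F$, and then $\ucd_F\Gamma=\cd_FG$.
\item[ii)] For every $p$ it can happen that $G$ is a duality group over $F$ while $\Gamma$ is not a Bredon duality group over $F$.
\end{itemize}}
\bigskip

In \cite{MP}, part i) rests on Hamilton's theorem that the centralizers $C_G(H)$ are of type $\FP$ over $F$ (\cite{Ham}, Theorem E), followed by a calculation with the Lyndon--Hochschild--Serre spectral sequence and the Mackey and K\"unneth formulas. Earlier, Farrell and Lafont \cite{FL} had treated hyperbolic groups by Smith theory on the boundary. Our observation is that Smith's argument applies, with no cocompactness, to the cochains having finite support on each $G$-orbit. Hamilton's theorem then becomes the acyclic case of Smith's inequality, and Poincar\'e duality becomes the spherical case. Part ii) was obtained in \cite{MP} for $p=2$ from Cohen--Macaulay complexes. We use a graph with $p+3$ vertices.

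Throughout, $R$ is a non-zero commutative ring, and chains and tensor products are taken over the coefficient ring in use. In a $\Gamma$-$CW$-complex the stabilizer of a cell fixes it pointwise, and cells are oriented equivariantly.

\section{Bredon cohomology and the dimension bound}\label{first}

\noindent A Bredon module is a contravariant functor from the category of $\Gamma$-sets $\Gamma/H$, $H\in\FF$, to $R$-modules. The projective dimension of the constant module $\underline R$ is $\ucd_R\Gamma$, and $\Ho^*_\FF(\Gamma,M)=\operatorname{Ext}^*(\underline R,M)$.

By an {\it $R$-model} for $\Gamma$ we mean a $\Gamma$-$CW$-complex $X$ with finite stabilizers such that $X^H$ has the $R$-homology of a point for all $H\in\FF$. For example, $\egamma$ is one. For any $R$-model, $\Gamma/H\mapsto C_\bullet(X^H)$ is a free resolution of $\underline R$. We put $X^{>H}=\bigcup_{L>H}X^L$.

Given an $RWH$-module $V$, let $V_{(H)}$ be the Bredon module with value $V$ at $\Gamma/H$ and value $0$ at all orbits not isomorphic to $\Gamma/H$. A morphism $C_i(X^-)\to V_{(H)}$ is the same as a $WH$-map $C_i(X^H)\to V$ vanishing on $C_i(X^{>H})$. Thus
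\begin{equation}\label{atom}
\Ho^*_\FF(\Gamma,V_{(H)})=\Ho^*\big(\Hom_{WH}(C_\bullet(X^H,X^{>H}),V)\big).
\end{equation}
Let $d_\Gamma(H)$ be the supremum of the degrees in which this is non-zero for some $V$, or $-\infty$ if there are none. It does not depend on $X$, and it is at most $\ucd_R\Gamma$.

\begin{lemma}\label{local} Suppose that the finite subgroups of $\Gamma$ are nilpotent of bounded order.
\begin{itemize}
\item[i)] If $m>d_\Gamma(H)$ whenever $M(\Gamma/H)\neq0$, then $\Ho^m_\FF(\Gamma,M)=0$. Hence $\ucd_R\Gamma=\sup_{H\in\FF}d_\Gamma(H)$.
\item[ii)] $d_\Gamma(H)=d_{WH}(1)$.
\item[iii)] If $d=d_\Gamma(1)$ is an integer, then $\Ho^d_\FF(\Gamma,P_{(1)})\neq0$ for some free $R\Gamma$-module $P$.
\end{itemize}
\end{lemma}
\begin{proof} i) The values of $M$ at the orbits $\Gamma/H$ with $|H|\leq k$ form a submodule. These submodules give a finite filtration of $M$ whose factors are products of modules $M(\Gamma/H)_{(H)}$, and cohomology commutes with products.

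ii) The complex $X^H$ is an $R$-model for $WH$, in which a point $x$ has stabilizer $N_{\Gamma_x}(H)/H$. Since $\Gamma_x$ is nilpotent, this is non-trivial exactly when $x\in X^{>H}$. Now use (\ref{atom}).

iii) The functor $V\mapsto\Ho^d_\FF(\Gamma,V_{(1)})$ is non-zero and right exact.
\end{proof}

As in \cite{MP}, an elementary abelian group may involve several primes: it is a finite direct product of groups of prime order, and its rank is the number of factors. Let $\Sigma_k$ be the $\Gamma$-set of chains $1=E_0<E_1<\dots<E_k$ of elementary abelian subgroups. It is empty for $k>r(\Gamma)$. Define complexes of $R\Gamma$-modules
$$T_k=\bigoplus_{(E_0<\dots<E_k)\in\Sigma_k}C_\bullet(X^{E_k}),\qquad D=C_\bullet(X,X^{>1}).$$
Then $T_0=C_\bullet(X)$ maps onto $D$. The alternating sum of the maps that omit one of $E_1,\dots,E_k$ is a chain map $T_k\to T_{k-1}$; when $E_k$ is omitted we use the inclusion $X^{E_k}\subseteq X^{E_{k-1}}$.

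\begin{lemma}\label{sequence} If the finite subgroups of $\Gamma$ are nilpotent and $r=r(\Gamma)<\infty$, then
$$0\to T_r\to\dots\to T_1\to T_0\to D\to0$$
is exact.
\end{lemma}
\begin{proof} In each degree this is a direct sum of sequences of $R$-modules, one for each cell $\sigma$ of $X$. If $\Gamma_\sigma=1$, the summand is the identity $R\to R$ from $T_0$ to $D$. Otherwise it is the augmented chain complex of the poset of non-trivial elementary abelian subgroups of $\Gamma_\sigma$. That poset is contracted by $E\leq EZ\geq Z$, where $Z$ is a central subgroup of $\Gamma_\sigma$ of prime order.
\end{proof}

We need two standard properties of the module $B=B(R\Gamma)$ of Kropholler and Talelli \cite{KT}. First, the inclusion of the constants $R\to B$ is $R$-split, by evaluation at $1$. Second, $B$ is free over $RH$ for every finite $H$, including $H=1$ (\cite{Benson}, Lemma 3.4). Consequently, tensoring with $B$ turns a permutation module with finite stabilizers into a free $R\Gamma$-module.

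\begin{theorem}\label{bound} If the finite subgroups of $\Gamma$ are nilpotent of bounded order and $\ucd_R\Gamma<\infty$, then
$$\pd_{R\Gamma}B(R\Gamma)\leq\ucd_R\Gamma\leq\max_{H\in\FF}\big[\pd_{RWH}B(RWH)+r(WH)\big].$$
\end{theorem}
\begin{proof} Put $b=\pd_{R\Gamma}B$ and $r=r(\Gamma)$. Evaluating a projective resolution of $\underline R$ at $\Gamma/1$ and tensoring with $B$ gives a projective resolution of $B$. This proves the first inequality. For the second, by parts i) and ii) of Lemma \ref{local}, it is enough to show that $d_\Gamma(1)<\infty$ implies $d_\Gamma(1)\leq b+r$, and to apply this to each $WH$.

Let $P$ be a free $R\Gamma$-module. The complex $T_k\otimes B$ is a free resolution of $R\Sigma_k\otimes B$, a module of projective dimension at most $b$. So $\Hom_\Gamma(T_k\otimes B,P)$ has no cohomology above degree $b$. After tensoring with $B$, the sequence of Lemma \ref{sequence} is in each degree a finite exact sequence of free modules, so $\Hom_\Gamma(-,P)$ keeps it exact. Breaking the result into short exact sequences, we see that
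$$\Hom_\Gamma(D\otimes B,P)=\Hom_\Gamma(D,\Hom_R(B,P))$$
has no cohomology above degree $b+r$. Restriction to the constants is a $\Gamma$-epimorphism $\Hom_R(B,P)\to P$, which splits because $P$ is free. Hence $\Hom_\Gamma(D,P)$ has no cohomology above degree $b+r$ either. We conclude by (\ref{atom}) and Lemma \ref{local} iii).
\end{proof}

\section{The case of cyclic $p$-subgroups}

\begin{corollary}\label{cyclic} If the finite subgroups of $\Gamma$ are cyclic $p$-groups of bounded order and $\ucd_R\Gamma<\infty$, then $b\leq\ucd_R\Gamma\leq b+1$, where $b=\pd_{R\Gamma}B(R\Gamma)$.
\end{corollary}
\begin{proof} Here $r(WH)\leq1$, so we only need $\pd_{RWH}B(RWH)\leq b$ (compare \cite{KM}, Lemma 7.3). A projective resolution of $B$ of length $b$ splits over $H$. Its $H$-fixed points therefore form a projective $RWH$-resolution of $B^H$. The functions supported on $N_\Gamma(H)$ form a direct summand of $B^H$ isomorphic to $B(RWH)$.
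\end{proof}

For a group $Q$ of order $p$ both $b$ and $\ucd_RQ$ are zero, so the lower bound is attained. For the upper bound we follow the idea of \cite{LP}, combining a complex of Jones \cite{Jones} with Bestvina's way of lowering dimension \cite{Bes}. We use that a finite connected cube complex whose vertex links are flag complexes has a $\operatorname{CAT}(0)$ universal cover, and that a finite group of isometries of this cover has a non-empty convex fixed set (\cite{BH}, II.5.20, II.4.1 and II.2.8).

\begin{example}\label{sharp} Take $R=\Z$. Let $Q$ act trivially on the complex $M$ obtained from a circle by attaching a $2$-cell $l$ with degree $p+1$. Attach a free orbit of discs $s_1,\dots,s_p$ to the circle with degree one. The result is simply connected. Its second homology has rank $p$, and the cycles $z_i=s_i+\sum_js_j-l$ are a basis, because any cycle $al+\sum x_is_i$ equals $\sum(x_i+a)z_i$. By the Hurewicz theorem we may kill the $z_i$ with a free orbit of $3$-cells. This gives an acyclic $Q$-complex with fixed set $M$.

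Replace it by a $Q$-homotopy equivalent finite simplicial $3$-complex, and let $L$ be the barycentric subdivision. Then $L$ is an acyclic flag complex. Its vertices fall into four $Q$-invariant sets $V_0,\dots,V_3$, each meeting any simplex at most once. For a prime $q$ dividing $p+1$,
$$\Ho_3(L,L^Q;\mathbb F_q)\cong\Ho_2(M;\mathbb F_q)\neq0.$$

Let $\Theta_i$ be the graph with two vertices $\pm$ and one edge from $-$ to $+$ for each element of $V_i$. Let $Y\subseteq\Theta_0\times\dots\times\Theta_3$ consist of the cubes whose edge factors span a simplex of $L$, possibly empty. All vertex links of $Y$ are copies of $L$, and $Q$ acts on $Y$ fixing the vertices. Put $G=\pi_1Y$ and $\Gamma=Q\ltimes G$. The universal cover $X$ is a $4$-dimensional $\egamma$. In particular $G$ is torsion free, and the non-trivial finite subgroups of $\Gamma$ have order $p$.

The $3$-simplices $(v_0,\dots,v_3)$ of $L$ correspond to the $4$-cubes $v_0\times\dots\times v_3$ of $Y$. The $i$-th face of the simplex determines the $i$-th pair of opposite faces of the cube, with the same sign $(-1)^i$, and fixed simplices correspond to fixed cubes. So a non-zero relative $3$-cycle of $(L,L^Q)$ gives a non-zero relative $4$-cycle of $(Y,Y^Q)$. Taking $V=\mathbb F_q[\Gamma/G]$ in (\ref{atom}) we get
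$$\Ho^4_\FF(\Gamma,V_{(1)})=\Ho^4(Y,Y^Q;\mathbb F_q)\neq0,$$
so $\ucd_\Z\Gamma=4$.

Finally, let $X'$ be the union of the midcubes of $X$, a $3$-dimensional $\Gamma$-subcomplex of the cubical subdivision. One recovers $X$ from $X'$ by attaching a cone on $L$ for each vertex of $X$. Since $X$ and $L$ are acyclic, so is $X'$. Thus $C_\bullet(X')\otimes B$ is a free resolution of $B$, and $b\leq3$. By Corollary \ref{cyclic}, $\ucd_\Z\Gamma=b+1$. This completes the proof of Theorem A.
\end{example}

\section{Euler classes by counting cells}\label{euler}

\noindent The following standard description of fixed points in a quotient (compare \cite{Brown}, Chapter IX) is used in all the remaining sections.

\begin{lemma}\label{quotient} Let $G$ be a torsion free normal subgroup of finite index in $\Gamma$. Let $X$ be a $\Gamma$-$CW$-complex with finite stabilizers, and $Y=X/G$. For $S\leq\Gamma/G$, projection induces an isomorphism
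$$\coprod_HX^H/C_G(H)\cong Y^S,$$
where $H$ runs over representatives of the $G$-conjugacy classes of finite subgroups with image $S$.
\end{lemma}
\begin{proof} As $G$ acts freely, $\Gamma_x$ maps isomorphically onto the stabilizer in $\Gamma/G$ of the image of $x$. So the preimage of $Y^S$ is the disjoint union of the $X^H$ over all finite $H$ with image $S$. The group $G$ permutes these sets by conjugating $H$, and $N_G(H)=C_G(H)$ because $[N_G(H),H]\leq G\cap H=1$.
\end{proof}

For a cocompact model $X$ of $\egamma$, the Euler class is $\chi^\Gamma(\egamma)=\sum_\sigma(-1)^{\dim\sigma}[\Gamma/\Gamma_\sigma]$, summed over the orbits of cells (\cite{Luck}, Definition 6.84). For a finite $p$-group $S$, put $\mu(S)=(-1)^kp^{k(k-1)/2}$ if $S$ is elementary abelian of order $p^k$, and $\mu(S)=0$ otherwise. In particular $\mu(1)=1$.

\begin{lemma}[\cite{Hall}]\label{hall} If $L$ is a non-trivial finite $p$-group, then $\sum_{S\leq L}\mu(S)=0$.
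\end{lemma}
\begin{proof} Take $Z\leq L$ central of order $p$, and group the elementary abelian subgroups $S$ according to $E=SZ$. If $|E|=p^{k+1}$, the subgroups giving $E$ are $E$ itself and the $p^k$ complements $S$ of $Z$ in $E$. Their contributions cancel, since $\mu(E)=-p^k\mu(S)$.
\end{proof}

\begin{proof}[Proof of Theorem B] Let $X$ be a cocompact $\egamma$, so that $Y=X/G$ is a finite $K$-complex. Free $\Gamma$-orbits of cells of $X$ correspond to free $K$-orbits of cells of $Y$. By Lemma \ref{hall}, the coefficient of $[\Gamma/1]$ is therefore
\begin{equation}\label{count}
\frac1{|K|}\sum_{e\text{ cell of }Y}(-1)^{\dim e}\sum_{S\leq K_e}\mu(S)=\frac1{|K|}\sum_{S\leq K}\mu(S)\chi(Y^S).
\end{equation}
A finite subgroup with image $S$ is by hypothesis of the form $S^{kg}$ with $k\in K$ and $g\in G$. Taking images gives $S^k=S$, so the subgroup is $G$-conjugate to $S$. By Lemma \ref{quotient}, $Y^S=X^S/C_G(S)$, whence $\chi(Y^S)=\chi(C_G(S))$. Collecting the $|K:N_K(S)|$ conjugates of each $S$ in (\ref{count}) gives the formula.
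\end{proof}

Note that (\ref{count}) and Lemma \ref{quotient} also compute the coefficient when the extension does not split or the conjugacy hypothesis fails.

\section{Poincar\'e duality and dimension}

\noindent From now on the coefficient ring is a field $F$ of characteristic $p$.

\begin{definition} A group $G$ is a {\it duality group} over $F$ if it is of type $\FP$ over $F$ and $\Ho^*(G,FG)$ is concentrated in one degree. Following \cite{MP}, Definition 5.1, $\Gamma$ is a {\it Bredon duality group} over $F$ if $\ucd_F\Gamma<\infty$, there are finitely many conjugacy classes of finite subgroups, and each $WH$ is of type $\FP_\infty$ over $F$ with $\Ho^*(WH,FWH)$ concentrated in one degree. In both cases we speak of {\it Poincar\'e} duality if these cohomology groups are one-dimensional.
\end{definition}

In this section $G$ is a torsion free normal subgroup of $\Gamma$ and $\Gamma/G$ is a finite $p$-group. No splitting is needed. The group $C_G(H)=N_G(H)$ embeds in $WH$ as a normal subgroup of index dividing $|\Gamma:G|/|H|$. So the conditions imposed on $WH$ may be checked on $C_G(H)$.

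We begin with three classical facts, and include their proofs.

\begin{lemma}[Serre's construction, see \cite{Brown} VIII.3]\label{serre} If $\cd_FG<\infty$, then $\Gamma$ has a finite dimensional $F$-model.
\end{lemma}
\begin{proof} Restriction of scalars shows that $\cd_{\mathbb F_p}G<\infty$. Let $T$ be the $m$-skeleton of a contractible free $G$-complex, where $m\geq\max\{2,\cd_{\mathbb F_p}G\}$. Then $\Ho_m(T;\mathbb F_p)$ is a projective $\mathbb F_pG$-module. By Eilenberg's trick it becomes free after wedging on free orbits of $m$-spheres. Its elements are spherical by the Hurewicz theorem, so attaching free orbits of $(m+1)$-cells along a basis makes $T$ acyclic over $\mathbb F_p$, and hence over $F$. We may take $T$ simplicial. Let $X=\Map_G(\Gamma,T)\cong T^{|\Gamma:G|}$, barycentrically subdivided. Then $G$ acts freely on $X$, and for finite $H$ the set $X^H=\Map_G(\Gamma/H,T)\cong T^{|\Gamma:G|/|H|}$ is $F$-acyclic.
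\end{proof}

For a cochain complex $A$ over $F$, write $\beta(A)=\sum_i\dim\Ho^i(A)$.

\begin{lemma}[Smith's inequality, see \cite{Floyd}]\label{smith} Let $Q=\langle t\rangle$ have order $p$ and let $A$ be a bounded cochain complex of $FQ$-modules. Suppose that $A=A'\oplus A''$ as graded modules, where $A'$ is a subcomplex of free $FQ$-modules and $Q$ acts trivially on $A''$. Then $\beta(A/A')\leq\beta(A)$.
\end{lemma}
\begin{proof} Assume $\beta(A)<\infty$. Put $\rho_i=1-t$ for even $i$ and $\rho_i=(1-t)^{p-1}$ for odd $i$. Each $\rho_i$ kills $A''$, and its kernel on $A'$ is $\rho_{i+1}A'$. So $x\mapsto(\rho_ix,x+A')$ gives an exact sequence of complexes
$$0\to\rho_{i+1}A\to A\to\rho_iA\oplus A/A'\to0.$$
With $a_i=\dim\Ho^i(\rho_iA)$, we get $a_i+\dim\Ho^i(A/A')\leq\dim\Ho^i(A)+a_{i+1}$. The $a_i$ vanish for large $|i|$, so they are all finite by descending induction. Now sum over $i$.
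\end{proof}

\begin{lemma}[Strebel's criterion \cite{Strebel}]\label{strebel} Let $C$ be a group with $\cd_FC<\infty$. If the natural map $\Ho^*(C,FC)\otimes U\to\Ho^*(C,FC\otimes U)$ is bijective for every vector space $U$, then $C$ is of type $\FP$ over $F$.
\end{lemma}
\begin{proof} Let $P_\bullet$ be a free resolution of $F$ of finite length. The map $\Hom_C(P_\bullet,FC)\otimes_{FC}L\to\Hom_C(P_\bullet,L)$ is a quasi-isomorphism for free modules $L$. By induction on length, it is one for bounded complexes $L$ of free modules. Taking $L=P_\bullet$, we find that the identity is homotopic to a map into a finitely generated free subcomplex. Hence $\Ho^*(C,-)$ commutes with direct limits, which characterizes type $\FP_\infty$ (\cite{Brown}, VIII.4.8). As $\cd_FC<\infty$, this means type $\FP$.
\end{proof}

The first assertion of the next result is due to Hamilton \cite{Ham} and the last to Brown (\cite{Brown}, IX.13.2). We obtain both, and the inequality, from Lemma \ref{smith}.

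\begin{proposition}\label{centralizers} Let $G$ be of type $\FP$ over $F$. For each finite $H\leq\Gamma$, the group $C=C_G(H)$ is of type $\FP$ over $F$ and
$$\dim\Ho^*(C,FC)\leq\dim\Ho^*(G,FG).$$
Moreover, $\Gamma$ has finitely many conjugacy classes of finite subgroups.
\end{proposition}
\begin{proof} Let $X$ be a finite dimensional $F$-model and $U$ a vector space. Let $A_H(U)$ consist of the $U$-valued cellular cochains on $X^H$ whose support contains only finitely many cells from each $G$-orbit. By Lemma \ref{quotient}, a $G$-orbit meets $X^H$ in at most one $C$-orbit. Therefore taking the coefficient of $1\in C$ identifies the complex $\Hom_C(C_\bullet(X^H),FC\otimes U)$ with $A_H(U)$; the inverse sends $f$ to $\sigma\mapsto\sum_{c\in C}c\otimes f(c^{-1}\sigma)$. Since $C$ acts freely on the $F$-acyclic complex $X^H$,
$$\Ho^*(A_H(U))=\Ho^*(C,FC\otimes U).$$
Let $\bar A_H(U)$ be the cokernel of the inclusion $A_H(F)\otimes U\to A_H(U)$. It is acyclic exactly when the map in Lemma \ref{strebel} is bijective.

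Suppose that $H'$ is normal of index $p$ in $H$. The group $Q=H/H'$ acts on $A=A_{H'}(U)$, because $G$ is normal. Write $A=A'\oplus A''$, where the cochains in $A'$ vanish on $X^H$ and those in $A''$ are supported on $X^H$. Then $A'$ is a subcomplex with $A/A'=A_H(U)$, and $Q$ acts trivially on $A''$. The cells of $X^{H'}$ outside $X^H$ are permuted freely by $Q$. Choose one from each $Q$-orbit. Then $A'$ is the direct sum of the $p$ translates of the subspace supported on the chosen cells, so it is free. These decompositions are natural in $U$ and thus pass to $\bar A_{H'}(U)$.

Applying Lemma \ref{smith} along a composition series of the $p$-group $H$, we obtain
$$\beta(\bar A_H(U))\leq\beta(\bar A_1(U))\qquad\text{and}\qquad\beta(A_H(F))\leq\beta(A_1(F)).$$
As $G$ is of type $\FP$, its cohomology commutes with direct sums, so $\beta(\bar A_1(U))=0$. The first inequality and Lemma \ref{strebel} now show that $C$ is of type $\FP$. The second inequality is the one in the statement.

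Finally, let $Y=X/G$ and $S\leq\Gamma/G$. The same argument with ordinary cochains gives $\dim\Ho^*(Y^S;F)\leq\dim\Ho^*(Y;F)=\dim\Ho^*(G,F)<\infty$. So $Y^S$ has finitely many components. By Lemma \ref{quotient}, only finitely many $G$-classes of finite subgroups have image $S$.
\end{proof}

\begin{theorem}\label{PD} The group $\Gamma$ is a Bredon Poincar\'e duality group over $F$ exactly when $G$ is a Poincar\'e duality group over $F$, and then $\ucd_F\Gamma=\cd_FG$.
\end{theorem}
\begin{proof} Evaluating a Bredon resolution at $\Gamma/1$ shows that $\cd_FG\leq\ucd_F\Gamma$. So the condition on $\Gamma$ implies the one on $G$, by taking $H=1$.

Conversely, let $G$ be a Poincar\'e duality group with $\cd_FG=n$. By Proposition \ref{centralizers}, each $C=C_G(H)$ is of type $\FP$ with $\dim\Ho^*(C,FC)\leq1$. For a group of type $\FP$ this cohomology is non-zero in degree $\cd_FC$ (\cite{Brown}, VIII.6.7). So $C$ is a Poincar\'e duality group of dimension $n_H=\cd_FC\leq n$. With Lemma \ref{serre} and the last part of Proposition \ref{centralizers}, this shows that $\Gamma$ is a Bredon Poincar\'e duality group.

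We prove $\ucd_F\Gamma\leq n$ by induction on $|\Gamma:G|$. For $H\neq1$, induction gives $d_\Gamma(H)=d_{WH}(1)\leq n_H$. By Lemma \ref{local} it remains to show that $d_\Gamma(1)\leq n$. Let $X$ be an $F$-model. As in \cite{MP} there are two cases.

Suppose that $|G:C_G(H)|<\infty$ for some finite $H\neq1$. The union of the conjugates of $H$ is then a finite conjugation-invariant set of torsion elements. By Dietzmann's lemma (\cite{Rob}, 14.5.7) such a set generates a finite normal subgroup $N$. The complex $X^N$ is an $F$-model for $\Gamma$ without free cells, so $d_\Gamma(1)=-\infty$ by (\ref{atom}).

Otherwise $n_H<n$ for all $H\neq1$ (compare \cite{Bieri}, Proposition 9.22). Indeed, duality for $C=C_G(H)$ gives a module $V$ with $\Ho_{n_H}(C,V)\neq0$. But by Shapiro's lemma and duality for $G$, $\Ho_n(C,V)$ is the space of $G$-invariants of a module induced from $C$, and this is zero because the index is infinite.

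Now let $P$ be a free $F\Gamma$-module and $\underline P$ the Bredon module $\Gamma/H\mapsto P^H$. For $m>n$ consider the exact sequence
$$\Ho^{m-1}_\FF(\Gamma,\underline P/P_{(1)})\to\Ho^m_\FF(\Gamma,P_{(1)})\to\Ho^m_\FF(\Gamma,\underline P).$$
The left term vanishes by Lemma \ref{local} i). The right term is the cohomology of $\Hom_\Gamma(C_\bullet(X),P)$. As $|\Gamma:G|$ is finite, $P$ is coinduced from an $FG$-module $P'$, so this term is $\Ho^m(G,P')=0$. Since $d_\Gamma(1)<\infty$, Lemma \ref{local} iii) gives $d_\Gamma(1)\leq n$.
\end{proof}

\section{Failure of Bredon duality in characteristic $p$}

\noindent It remains to prove part ii) of Theorem C.

\begin{example}\label{notduality} Let $G$ be the right-angled Artin group
$$\langle a,b,c,d_1,\dots,d_p\mid[a,b]=[b,d_i]=[d_i,c]=1\text{ for all }i\rangle.$$
Let $Q$, of order $p$, fix $a,b,c$ and permute the $d_i$ cyclically, and put $\Gamma=Q\ltimes G$. The defining graph has no triangles, so the vertex link of the presentation complex $Y$ has none either. As in Example \ref{sharp}, the universal cover of $Y$ is then an $\egamma$. In particular $G$ is torsion free of type $\FP$, with $\cd_FG\leq2$. We have
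$$G=\langle a,b\rangle*_{\langle b\rangle}\big(\langle b,c\rangle\times\langle d_1,\dots,d_p\rangle\big).$$
Each factor is a product of two non-trivial finitely generated free groups, so its cohomology with free coefficients lies in degree $2$. Since $\Ho^0(\langle b\rangle,FG)=0$, the Mayer--Vietoris sequence gives $\Ho^0(G,FG)=\Ho^1(G,FG)=0$. Thus $G$ is a duality group over $F$.

On the other hand, $Y^Q$ is the wedge of a torus and a circle. It is connected, so Lemma \ref{quotient} gives $C:=C_G(Q)\cong\Z^2*\Z$. The Mayer--Vietoris sequence of this free product shows that $FC$ embeds in $\Ho^1(C,FC)$ and that $\Ho^2(C,FC)\cong\Ho^2(\Z^2,FC)\neq0$. Hence $\Gamma$ is not a Bredon duality group over $F$.
\end{example}

\end{document}
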